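# A short proof of the relative adjunction inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the relative adjunction inequality of Hedden and Raoux, for rationally null-homologous knots in arbitrary 3-manifolds and for arbitrary $\mathrm{Spin}^c$ structures. The argument follows a cycle through a handle decomposition and keeps track of its Alexander grading. It uses neither surgery formulas nor link cobordism maps.

## 1. Introduction

The adjunction formula determines the genus of a complex curve from its homology class. For a surface that is only smoothly embedded, gauge theory often retains half of this statement: a non-vanishing invariant of the 4-manifold forces a lower bound on the genus [KM]. Hedden and Raoux found a version for surfaces with boundary. A knot $K\subset Y$ filters the complex $\widehat{CF}(Y)$, and their correction terms are the filtration levels $\tau_\xi(K)$ of non-zero classes $\xi\in\widehat{HF}(Y)$.

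**Theorem 1** ([HR, Theorem 1]). *Let $W$ be a smooth, compact, oriented cobordism from $Y_1$ to $Y_2$. Let $\Sigma\subset W$ be a smooth, oriented, properly embedded surface with boundary $-K_1\sqcup K_2$, where each $K_i\subset Y_i$ is a rationally null-homologous knot. If $F_{W,\mathfrak t}(\xi)=\eta\neq0$, then*
$$\langle c_1(\mathfrak t),[\Sigma]\rangle+[\Sigma]^2+2\big(\tau_\eta(K_2)-\tau_\xi(K_1)\big)\le 2g(\Sigma).\tag{1}$$

Here $[\Sigma]\in H_2(W;\mathbb Q)$ is obtained by capping off with the rational Seifert surfaces used to define $\tau$, and genus is additive over components. The map $F_{W,\mathfrak t}$ depends on a path between the basepoints. As in the proof in [HR], whose last step uses such an arc, we take the path to be an arc on $\Sigma$. Theorem 4.1 is the precise statement, and Section 5 shows that this convention cannot be dropped.

For knots in $S^3$, bounds of this kind go back to Ozsváth–Szabó [OS1] and Rasmussen [R]. We know of two approaches to the general case. The proof in [HR] caps off $\Sigma$ with 2-handles. It combines the large surgery formulas, the Floer complex of the Borromean knot, the blow-up formula and a Künneth theorem for cobordism maps to obtain (1) up to a constant, and then removes the constant by taking many copies of $W$. The second approach, also pointed out in [HR], goes through Zemke's link Floer TQFT and its grading formula [Z2, Z3].

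The proof below stays inside $\widehat{CF}$ and never involves a link of more than one component. It rests on two short computations. Subtracting the domains of the two Seifert surfaces in a Heegaard triple produces the homological terms of (1). Performing all $2g$ saddles of $\Sigma$ at once, by moving one basepoint in a fixed diagram, produces the genus term. Beyond the construction of the objects in the statement, we need only the standard formulas that evaluate Chern classes on periodic domains.

Several of the ideas have precedents. Tracking the Alexander grading through elementary cobordisms is the method of Sarkar [S1] and Zemke [Z3]. The shift in Lemma 3.2 is known from [Z3] for null-homologous knots, and from work of Hendricks, Hom, Stoffregen and Zemke in the rational case (see [Zhu, Section 2]); we derive it directly. Two knot filtrations are compared on a single diagram in [S1] and [HR2]. The count in Lemma 3.3 is modeled on the Seifert genus bound of [OS4, Theorem 5.1]; compare [HJS]. The contribution here is to arrange these ideas so that no functoriality for links is needed.

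**Outline.** Section 2 fixes conventions and states the results we quote. Section 3 estimates the effect of handles and bands on $\tau$, and Section 4 adds up the estimates. Section 5 gives the example concerning paths.

## 2. Background on Heegaard Floer homology

Floer groups have coefficients in $\mathbb Z/2$. Three-manifolds and cobordisms are connected and oriented. Knots are oriented, rationally null-homologous, and pass through the basepoint $w$.

### 2.1. The knot filtration

We write $H=\partial U_\alpha=-\partial U_\beta$ for a Heegaard surface, and draw knots on it. A *diagram for $K$* is a weakly admissible diagram $(H,\boldsymbol\alpha,\boldsymbol\beta,w)$ with $K\subset H$, together with a second point $z\in K$. We require that the arc $t\subset K$ running from $w$ to $z$ miss $\boldsymbol\beta$, and that the complementary arc miss $\boldsymbol\alpha$.

To build such diagrams we use the following standard fact.

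**(M)** Either family of attaching curves can be isotoped off a given embedded arc ending at $w$, and then wound in the complement of that arc until the diagram is weakly admissible.

Indeed, the winding of [OS2, Section 5] takes place along curves dual to the attaching curves, and these can be chosen to miss the arc. In the same way, winding $\boldsymbol\alpha$ makes a triple admissible if its $(\boldsymbol\beta,\boldsymbol\gamma)$ diagram already is.

If $K$ has order $q$ in $H_1(Y)$, a *Seifert chain* is a rational 2-chain $S$ with $\partial S=K$ and $qS$ integral. An example is $1/q$ times a rational Seifert surface. The relative homology class of $S$ determines an Alexander grading $A$ on generators, which filters $\widehat{CF}(Y)$ [OS4, OS6, HL]. For $\xi\ne0$, the number $\tau_\xi(K,S)$ is the least $r$ such that $\xi$ is represented by a sum of generators with $A\le r$. It can be computed from any diagram for $K$, since the natural isomorphisms between diagrams come from filtered homotopy equivalences [OS4, OS6, JTZ].

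### 2.2. Cobordism maps

The map $F_{W,\mathfrak t}$ can be computed from any decomposition of $W$ into 1-, 2- and 3-handles, ordered by index, in which the chosen path is the trace of $w$ [OS5, Z1]. It is the composite of the following maps.

For a 1-handle, take the connected sum of a diagram, in the region containing $w$, with the standard diagram of $S^1\times S^2$, whose generators are $\theta_\pm$. The map is $\mathbf x\mapsto\mathbf x\times\theta_+$. For a 3-handle, which is the same cobordism run backwards, it is $\mathbf x\times\theta_-\mapsto\mathbf x$ and $\mathbf x\times\theta_+\mapsto0$.

For the 2-handles, attached along a framed link $L$, take an admissible triple $(H,\boldsymbol\alpha,\boldsymbol\beta,\boldsymbol\gamma,w)$ subordinate to a bouquet for $L$. In particular $L\subset U_\beta$, and $\boldsymbol\gamma$ describes the surgered handlebody. Let $\Theta$ be the top generator for $(\boldsymbol\beta,\boldsymbol\gamma)$. The map counts holomorphic triangles in classes $\psi\in\pi_2(\mathbf x,\Theta,\mathbf y)$ with $n_w(\psi)=0$ and $\mathfrak s_w(\psi)=\mathfrak t$. The domain of such a triangle has non-negative multiplicities.

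### 2.3. Chern class formulas

For a rational 2-chain $D$ in $H$, let $n_p(D)$ be its multiplicity at $p$, averaged over the adjacent regions if $p\in\partial D$. Put $n_{\mathbf x}(D)=\sum_{p\in\mathbf x}n_p(D)$. For a path $\delta$ from $p$ to $p'$ we have
$$n_{p'}(D)-n_p(D)=\partial D\cdot\delta .\tag{2}$$
Here a crossing at an endpoint counts one half, and a curve has intersection number zero with a path running along it. We write $\partial_\alpha D$ for the part of $\partial D$ on $\boldsymbol\alpha$, and similarly for $\boldsymbol\beta$ and $\boldsymbol\gamma$. For a triangle $\psi$ as above, $\partial_\alpha\psi$ runs from $\mathbf x$ to $\mathbf y$.

If $\partial D$ is a combination of smooth closed curves, the Euler measure $e(D)$ is the Gauss–Bonnet integral of $D$, including its boundary term, divided by $2\pi$. It is linear in $D$, and equals $\chi(D)$ for a subsurface with smooth boundary.

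In a diagram for $K$, the class of $S$ is represented by a 2-chain $P$ whose boundary is $K$ plus a combination of attaching curves, capped off with compressing disks. We call $P$ a *domain for $S$*. It may be changed by multiples of $H$. Put
$$\ell(P)=K\cdot\partial_\alpha P .$$
The push-off $K^-$ of $K$ into $U_\alpha$ meets the capped-off chain only in the $\alpha$-disks, whose total boundary is $-\partial_\alpha P$. So $\ell(P)=S\cdot K^-$ is the rational linking number of $K$ and $K^-$.

**Proposition 2.1** (Hedden–Levine). *If $P$ is a domain for $S$, then*
$$2A(\mathbf x)=e(P)+2n_{\mathbf x}(P)-2n_w(P)+\ell(P).\tag{3}$$

*Proof.* The formula of [HL, Proposition 1.3] reads $2A(\mathbf x)=e(P)+2n_{\mathbf x}(P)-n_w(P)-n_z(P)$. By (2), $n_z(P)-n_w(P)=\partial_\alpha P\cdot t=-\ell(P)$. ∎

For a periodic domain, the first three terms on the right of (3) give the evaluation of $c_1(\mathfrak s_w(\mathbf x))$ [OS3, Proposition 7.5]. Hence, if $\xi\in\widehat{HF}(Y,\mathfrak s)$ and $S+Z$ is another Seifert chain,
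$$2\tau_\xi(K,S+Z)=2\tau_\xi(K,S)+\langle c_1(\mathfrak s),Z\rangle.\tag{4}$$

A triply periodic domain $D$, capped off with compressing disks, likewise gives a class $[D]$ in the 2-handle cobordism.

**Proposition 2.2** (Ozsváth–Szabó). *For a rational triply periodic domain $D$ and $\psi\in\pi_2(\mathbf x,\Theta,\mathbf y)$,*
$$\langle c_1(\mathfrak s_w(\psi)),[D]\rangle=e(D)+2n_{\mathbf x}(D)-2n_w(D)+2\,\partial_\gamma D\cdot\partial_\alpha\psi.\tag{5}$$

*Proof.* By linearity we may take $D$ integral. According to [OS5, Proposition 6.3], the left side is $e(D)-2n_w(D)+\#\partial D+2\sigma$. Here $\#\partial D$ counts boundary circles with multiplicity, and $\sigma$ is the dual spider number, defined as follows. Join an interior point of the triangle to its three sides by arcs. A representative of $\psi$ carries these to a 0-chain $p$ and 1-chains $a,b,c$ in $H$, and
$$\sigma=n_p(D)+\partial'_\alpha D\cdot a+\partial'_\beta D\cdot b+\partial'_\gamma D\cdot c .$$
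A prime means that each boundary circle is pushed slightly inward, that is, to its left.

Each circle carries exactly one endpoint of the corresponding 1-chain. Undoing the push changes the contribution of that endpoint from $0$ to $\frac12$, or from $-1$ to $-\frac12$. So $\sigma+\frac12\#\partial D$ is the same expression without primes.

Now, as in [S2], place the interior point next to the vertex $\mathbf x$, with $a$ and $b$ short and $c$ parallel to the $\alpha$ side. The first three terms sum to $n_{\mathbf x}(D)$, and the last is $\partial_\gamma D\cdot\partial_\alpha\psi$. ∎

## 3. The main ingredients

We will cut $(W,\Sigma)$ into handles attached away from the knot, and one collection of bands lying in a level 3-manifold. This section bounds the change in $\tau$ across each kind of piece.

### 3.1. One- and three-handles

The feet of a 1-handle attached away from $K$ can be slid, in the knot complement, into a small ball disjoint from $K$ and $S$. We can then regard $K$ and $S$ as lying in $Y\#(S^1\times S^2)$ as well.

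**Lemma 3.1.** *If the map of such a 1-handle, or of the dual 3-handle, sends $\xi$ to $\eta\neq0$, then $\tau_\eta(K,S)\le\tau_\xi(K,S)$.*

*Proof.* Form the connected sum of diagrams near $w$, to one side of $K$. After adding a multiple of $H$, a domain $P$ for $S$ vanishes there. It is then also a domain for $S$ in the new diagram, and (3) gives $A(\mathbf x\times\theta_\pm)=A(\mathbf x)$. So both chain maps are filtered. ∎

### 3.2. Two-handles

Let $W$ be obtained from $Y\times I$ by attaching 2-handles along a framed link $L\subset Y\setminus K$, and let $Y_L$ be its outgoing end. Suppose that $K$ has Seifert chains $S$ in $Y$ and $S_L$ in $Y_L$. Put $\widehat C=S+(K\times I)-S_L\in H_2(W;\mathbb Q)$, with the annulus oriented so that this is a cycle.

**Lemma 3.2.** *If $F_{W,\mathfrak t}(\xi)=\eta\ne0$, then*
$$\langle c_1(\mathfrak t),\widehat C\rangle+\widehat C^{\,2}+2\big(\tau_\eta(K,S_L)-\tau_\xi(K,S)\big)\le0 .$$

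*Proof.* Choose a subordinate triple with $K\subset H$, by including a parallel copy of $K$ in the spine of $U_\beta$. Let $t\subset K$ be a short arc from $w$ to a point $z$, missing $\boldsymbol\beta\cup\boldsymbol\gamma$. By (M) we may assume that $\boldsymbol\alpha$ misses the rest of $K$ and that the triple is admissible. Then $(\boldsymbol\alpha,\boldsymbol\beta)$ and $(\boldsymbol\alpha,\boldsymbol\gamma)$ give diagrams for $K$ in $Y$ and in $Y_L$. Let $P$ and $Q$ be domains for $S$ and $S_L$ in them.

The difference $P-Q$ is triply periodic. Collapsing $U_\alpha\times I\subset W$ to $U_\alpha$ shows that $[P-Q]=\widehat C$. Intersecting $\widehat C$ with the parallel annulus $K^-\times I$ gives
$$\widehat C^{\,2}=S\cdot K^--S_L\cdot K^-=\ell(P)-\ell(Q).$$

Let $\psi\in\pi_2(\mathbf x,\Theta,\mathbf y)$ represent $\mathfrak t$, and put $a=\partial_\alpha\psi$. Apply (2) to $Q$ along $a$, and to $\psi$ along $t$:
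$$n_{\mathbf y}(Q)-n_{\mathbf x}(Q)=K\cdot a+\partial_\gamma Q\cdot a,\qquad n_z(\psi)-n_w(\psi)=a\cdot t=-K\cdot a .$$
Substituting these into (5), and then using (3), we find
$$\begin{aligned}
\langle c_1(\mathfrak t),\widehat C\rangle
&=e(P-Q)-2n_w(P-Q)+2n_{\mathbf x}(P)-2\big(n_{\mathbf x}(Q)+\partial_\gamma Q\cdot a\big)\\
&=e(P-Q)-2n_w(P-Q)+2n_{\mathbf x}(P)-2n_{\mathbf y}(Q)+2\big(n_w(\psi)-n_z(\psi)\big)\\
&=2A(\mathbf x)-2A(\mathbf y)-\widehat C^{\,2}+2\big(n_w(\psi)-n_z(\psi)\big).
\end{aligned}$$

A triangle counted by $F_{W,\mathfrak t}$ has $n_w(\psi)=0$ and $n_z(\psi)\ge0$. Therefore
$$\langle c_1(\mathfrak t),\widehat C\rangle+\widehat C^{\,2}+2\big(A(\mathbf y)-A(\mathbf x)\big)\le0$$
whenever $\mathbf y$ occurs in the image of $\mathbf x$. Apply this to a cycle realizing $\tau_\xi(K,S)$. ∎

### 3.3. Bands

**Lemma 3.3.** *Suppose the knot $K'$ is obtained from $K$ by oriented surgery along $2g$ disjoint bands in $Y$ that miss $w$. Let $B$ be their union, oriented so that $\partial B=K'-K$. Then, for every $\xi\neq0$,*
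$$|\tau_\xi(K',S+B)-\tau_\xi(K,S)|\le g .$$

*Proof.* Choose a thin annulus $N$, with $K$ as one boundary component, so that $G=N\cup B$ is a smooth oriented surface. Then $K'\subset\partial G$ and $\chi(G)=-2g$. Let $a_1,\dots,a_{2g}$ be the cocores of the bands, and let $a_0$ be an arc across $N$ that meets $K$ just after $w$. These arcs cut $G$ into a disk.

Thicken $G=G\times\{0\}$ to $G\times[-1,0]$, and add tunnels with feet on $G\times\{-1\}$ until the complement is a handlebody. Call the result $U_\alpha$. As $\boldsymbol\alpha$, take the curves $\alpha_i=\partial(a_i\times[-1,0])$ and the belt circles of the tunnels. Then $G\subset H$, and only $\alpha_1,\dots,\alpha_{2g}$ meet $B$.

On $K\cap K'$, place $z$ just after $a_0$ and $z'$ just before $w$. Let $t$ be the short arc of $K$ from $w$ to $z$, and $t'$ the long arc of $K'$ from $w$ to $z'$. Then $t\subset t'$, and both $K\setminus t$ and $K'\setminus t'$ miss $\boldsymbol\alpha$. Use (M) to choose $\boldsymbol\beta$ missing $t'$. The pointed diagram $(H,\boldsymbol\alpha,\boldsymbol\beta,w)$ is now a diagram for $K$ when equipped with $z$, and for $K'$ when equipped with $z'$. So we have two Alexander gradings, $A$ and $A'$, on the same complex.

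If $P$ is a domain for $S$, then $P+B$ is a domain for $S+B$. We have $n_w(B)=0$ and $e(B)=\chi(G)-\chi(N)=-2g$. Also $\ell(P+B)=\ell(P)$, because $K$ and $K'$ are homologous in $H$. Hence (3) gives
$$A'(\mathbf x)-A(\mathbf x)=n_{\mathbf x}(B)-g .$$
A generator has one point on each $\alpha$-curve, so $0\le n_{\mathbf x}(B)\le2g$. Thus $|A'-A|\le g$ on every generator, and the lemma follows. ∎

## 4. Proof of the relative adjunction inequality

Let $W$, $\Sigma$, $K_1$ and $K_2$ be as in Theorem 1. Choose Seifert chains $S_i$ for $K_i$, and put $\widehat\Sigma=S_1+\Sigma-S_2$. Let $\Gamma$ be the path defining $F_{W,\mathfrak t}$. If $K_1$ and $K_2$ lie on the same component of $\Sigma$, we take $\Gamma$ to be an arc on $\Sigma$. Otherwise $\Gamma$ is arbitrary.

**Theorem 4.1.** *Let $\xi\in\widehat{HF}(Y_1,\mathfrak t|_{Y_1})$ and suppose $F_{W,\mathfrak t}(\xi)=\eta\ne0$. Then*
$$\langle c_1(\mathfrak t),\widehat\Sigma\rangle+\widehat\Sigma^{\,2}+2\big(\tau_\eta(K_2,S_2)-\tau_\xi(K_1,S_1)\big)\le2g(\Sigma),$$
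*and the left side does not depend on $S_1$ or $S_2$.*

*Proof.* Tubing distinct components together changes neither $\widehat\Sigma$ nor $g=g(\Sigma)$. If $K_1$ and $K_2$ lie on different components, we run the tube joining these along a generic perturbation of $\Gamma$. So we may assume that $\Sigma$ is connected and contains $\Gamma$.

Write $\Sigma=(K_1\times[0,1])\cup B\cup C$. Here $K_1\times[0,1]$ is the intersection of $\Sigma$ with a collar $Y_1\times[0,1]$, the set $B$ consists of $2g$ bands missing $\Gamma$ and attached to $K=K_1\times\{1\}$, and $C$ is an annulus from a knot $K'$ to $K_2$. We arrange that $\Gamma$ is vertical in the collar.

Attach to the collar one 1-handle alongside each band. Explicitly, the core of a band has a neighborhood $[0,1]\times\mathbb R^3$ outside the collar, in which $\Sigma$ is $[0,1]$ times an axis. The handle is $[0,1]\times D^3$, where $D^3\subset\mathbb R^3$ is a ball that meets the axis exactly in the cross-section of the band and contains that interval in its boundary.

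Let $V\subset W$ be the resulting cobordism and $Y'$ its outgoing end. Then $K\cup B\subset Y'$, and $K'$ is obtained from $K$ by surgery along $B$. After a small push of $K$ off the feet, the handles of $V$ are attached away from the knot. Put $\xi'=F_V(\xi)$, which is non-zero because $F_{W,\mathfrak t}$ factors through $F_V$. Lemmas 3.3 and 3.1 give
$$\tau_{\xi'}(K',S_1+B)\le\tau_{\xi'}(K,S_1)+g\le\tau_\xi(K_1,S_1)+g.\tag{6}$$

The annulus $C$ is properly embedded in $W'=\overline{W\setminus V}$. Identify a tubular neighborhood of it with $\nu(K')\times I$, so that $\Gamma\cap C=\{w\}\times I$. The exterior of $C$ is a connected cobordism between the two knot exteriors, with a product structure on its side boundary. It can therefore be built from 1-, 2- and 3-handles, ordered by index. This gives a decomposition of $W'$ in which every handle is attached away from the knot and $C$ is the trace of $K'$. Together with the handles of $V$, it computes $F_{W,\mathfrak t}$.

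Carry $S_1+B$ forward across the 1-handles, and $S_2$ backward across the 3-handles. This provides Seifert chains at both ends of the 2-handle cobordism, and the class $\widehat C$ of Lemma 3.2 becomes $\widehat\Sigma$ in $H_2(W;\mathbb Q)$. All intermediate images of $\xi'$ are non-zero, since $\eta\ne0$. Lemma 3.1 for the 1- and 3-handles and Lemma 3.2 for the 2-handles give
$$\langle c_1(\mathfrak t),\widehat\Sigma\rangle+\widehat\Sigma^{\,2}+2\big(\tau_\eta(K_2,S_2)-\tau_{\xi'}(K',S_1+B)\big)\le0 .\tag{7}$$
The inequality follows from (6) and (7).

Finally, replace $S_1$ by $S_1+Z$. The square of $\widehat\Sigma$ does not change, because $Z$ comes from $\partial W$. By (4), both $\langle c_1(\mathfrak t),\widehat\Sigma\rangle$ and $2\tau_\xi$ increase by $\langle c_1(\mathfrak t),Z\rangle$, so the left side is unchanged. The argument for $S_2$ is the same. ∎

## 5. An example concerning paths

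If $\Gamma$ is an arbitrary path, one extra tube puts it on the surface, so (1) holds with $2g(\Sigma)+2$ on the right. The following example, which is not used above, shows that this loss can occur.

**Example 5.1.** Let $M$ be a large positive surgery on the left-handed trefoil $J$, and let $K\subset M$ be the dual knot. By [HL, Theorems 1.1 and 5.8], in one $\mathrm{Spin}^c$ structure the knot complex of $K$ is $CFK^\infty(J)$, with algebraic filtration $\max(i,j)$ and Alexander filtration $\max(i-1,j)$ plus a constant.

The generators with $\max(i,j)=0$ are $u$, $u'$ and $v$, at $(0,-1)$, $(-1,0)$ and $(0,0)$ respectively, and $\partial u=\partial u'=Uv$. So they form a basis of this summand of $\widehat{HF}(M)$, with $\tau_v=\tau_u+1$. The basepoint map $\Phi$, obtained by differentiating $\partial$ with respect to $U$, sends $u$ to $v$.

Now take $Y=M\#(S^1\times S^2)$, $W=Y\times I$ and $\Sigma=K\times I$, and let $\Gamma$ project to a loop $\gamma$ running once around $S^1$. By [Z1, Theorems B and D], the cobordism map is $\mathrm{id}+\Phi A_\gamma$, where $A_\gamma$ is the $H_1$-action. It sends $u\otimes\theta_+$ to $u\otimes\theta_++v\otimes\theta_-$, which raises $\tau$ by one. The left side of (1) is therefore $2$, although $g(\Sigma)=0$.
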